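# Estimating Mixing Times with Near-Linearly Many Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the task of estimating the mixing time $\tau$ of an ergodic Markov chain on $n$ states, given an oracle that simulates one step from any chosen state. Bhattacharya and Valiant (2015) obtained an $O(\log n)$-approximation from $\tilde O(n^{3/2}\tau)$ queries, and asked whether this query complexity is optimal. We show that it is not: $\tilde O(n\tau)$ queries give an $O(\log\log n)$-approximation. The query bound is optimal up to logarithmic factors, and we prove that no algorithm with $\tilde O(n\tau)$ queries has ratio $o(\log\log n)$. More generally, for every $c$ above an absolute constant, a $c$-approximation costs $n^{1+2^{-\Theta(c)}}\tau$ queries up to logarithmic factors. We also determine the exact exponent of $n$ for a related family of mixing tests.

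## 1 Introduction

Suppose that a colleague hands us a simulator for a random process. We can put it in any state and watch where it goes next, but we cannot read its code. We want to know how long it must run before it forgets where it started, and there may be just one starting state from which this takes a long time. How many simulated steps does it take to find out?

Formally, there is an unknown ergodic transition matrix $P$ on $[n]$, and a query at $x$ returns a sample from the row $P_x$. The mixing time $\tau$ is the first time $u$ at which every row of $P^u$ is within total variation distance $1/4$ of the stationary distribution. A $c$-approximation is a number between $\tau$ and $c\tau$.

This was one of the first applications of distribution testing. Batu et al. (2000) treated the rows of $P^t$ as $n$ separate distributions and ran a closeness test on each, using $\tilde O(n^{5/3}t)$ queries. Bhattacharya and Valiant (2015) let the tests share one large reference sample. This gave an $O(\log n)$-approximation from $\tilde O(n^{3/2}\tau)$ queries, which to our knowledge is the best bound known for general chains. They asked whether it is optimal, the only known lower bound being $\Omega(n\tau)$.

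Our starting point is the two-stage clustering method of Kumar, Pote and Scarlett (2025). They sample one exemplar heavily and reuse the resulting sketch in cheap tests of many other distributions. To find one of $r$ deviant distributions among $k$, they test a random $O(k/r)$ of them. They also prove that this search needs $\Omega(k\sqrt n/r)$ samples. With $k=n$ and $r=1$, this suggests that $n^{3/2}$ is the right answer.

In a Markov chain, however, the rarer the deviant states are, the easier it is to recognize the states that lead to them. A walk that stays unmixed for a long time must keep visiting slow states. If there are only $m$ of these, then its law is concentrated on $m$ states, which about $\sqrt m$ samples reveal. At that price we can afford to test $n/\sqrt m$ starting states. If they all pass, then only about $\sqrt m$ states lead into the slow set. Repeating the search takes $m$ from $n$ to $1$ in $\log\log n$ rounds.

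| Bound | Ratio | Queries | Reference |
|---|---|---|---|
| Upper | $O(\log n)$ | $\tilde O(n^{3/2}\tau)$ | Bhattacharya and Valiant (2015) |
| Upper | $1200J$ | $\tilde O(n^{1+2^{-J}}\tau)$ | Theorem 2 |
| Upper | $O(\log\log n)$ | $\tilde O(n\tau)$ | Theorem 2 |
| Lower | any | $\Omega(n\tau)$ | known; Theorem 6(a) |
| Lower | $c\le\frac1{40}\log\log n$ | $\Omega(n^{1+2^{-19c}}\tau)$ | Theorem 6(b) |

*Table 1: Bounds for estimating the mixing time. The notation $\tilde O$ hides powers of $\log n$ and $\log\log\tau$.*

### 1.1 Related Work

**Distribution testing.** We use two tools that also appear in Kumar et al. (2025). The first is flattening (Diakonikolas and Kane, 2016), which splits the heavy elements of a reference distribution into light ones. The second is the empirical subset test of Acharya et al. (2022), which forms a set from one batch of samples and weighs it with another. Sampling fewer objects at the scales where tests are more expensive goes back to Levin (see Goldreich, 2017).

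**Estimation from one trajectory.** Hsu et al. (2019), Wolfer and Kontorovich (2019) and Wolfer (2020) estimate mixing parameters without restarting the chain. Their bounds grow with the inverse of the smallest stationary probability, which can be arbitrarily large for a given $n$. Ours do not depend on this quantity.

**Expansion and convergence testing.** Goldreich and Ron (2000) introduced collision counting for random walks, in order to test whether a graph is far from every expander. A few slow vertices can be ignored in that problem, whereas they determine the mixing time. Bhatnagar, Bogdanov and Mossel (2011) proved computational hardness results for chains described by circuits.

### 1.2 Summary of Contributions

- We answer the question of Bhattacharya and Valiant by reducing the query complexity to $\tilde O(n\tau)$. At the same time we improve the ratio to $O(\log\log n)$.
- We prove a lower bound for adaptive algorithms, showing that this ratio is the best possible at near-linear cost.
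- We give the exact exponent of $n$ for distinguishing chains that are very well mixed at time $t$ from chains that are unmixed at a fixed multiple of $t$. The matching lower bound is for $t=1$.

**Organisation.** Section 2 defines the problem. Sections 3 and 4 give the upper and lower bounds, Section 5 treats mixing tests, and Section 6 lists open questions. The appendices contain the remaining proofs.

### 1.3 Discussion of the Results

For every $c\ge1200$, the cost of a $c$-approximation lies between
$$\Omega\big(n^{1+2^{-40c}}\tau\big)\qquad\text{and}\qquad\tilde O\big(n^{1+2^{-c/2400}}\tau\big).$$
For the upper bound, take $J=\min\{\lfloor c/1200\rfloor,\lceil\log\log n\rceil\}$ in Theorem 2. For the lower bound, use Theorem 6(b) when $c\le\frac1{40}\log\log n$. For larger $c$ we have $n^{2^{-40c}}\le2$, so Theorem 6(a) suffices. We have not optimized the constants.

The repeated search explains the improved query complexity. The improved ratio needs a second idea. After $a\tau$ steps a row is only guaranteed to be $2^{-a}$-close to stationarity, and the residual mass can cause many collisions. Suppressing it takes $a=\Omega(\log n)$. We replace collision counting with a two-step test that still uses about $\sqrt m$ samples but tolerates a constant error in total variation.

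## 2 Problem Setup

Logarithms are base 2 unless written $\ln$. For an ergodic chain $P$ with stationary distribution $\pi$, let
$$d(u)=\max_x d_{\rm TV}(P^u_x,\pi),\qquad \tau=\min\{u\ge1: d(u)\le 1/4\}.$$

> **The Mixing Time Estimation Problem**
>
> **Input:** A ratio $c\ge1$, and an oracle that returns an independent sample of $P_x$ for any adaptively chosen $x\in[n]$.
>
> **Promise:** $P$ is ergodic.
>
> **Goal:** With probability at least $2/3$, output $\hat\tau\in[\tau,c\tau]$.

An algorithm *uses $q$ queries on $P$* if, with probability at least $2/3$, it gives a correct output within $q$ queries. We may assume that $n$ exceeds any fixed constant, since appending to the state a coordinate that is resampled uniformly at each step leaves $\tau$ unchanged.

We need three standard facts (see Levin and Peres, 2017, Chapter 4).

- **(F1)** The function $d$ is non-increasing, and $d(it)\le2^{-i}$ for all integers $t\ge\tau$ and $i\ge1$.
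- **(F2)** If all rows of $P^u$ are within $1/8$ of one distribution, then $d(u)\le1/4$.
- **(F3)** If two initial distributions give laws at time $u$ that are more than $1/2$ apart, then $d(u)>1/4$.

### 2.1 Unknown Mixing Time

A *$T$-gap test* takes an integer $t$. With probability at least $2/3$, it accepts if $\tau\le t$ and rejects if $\tau>Tt$.

**Lemma 1.** *A $T$-gap test making at most $qt$ queries yields a $2T$-approximation using $O(q\tau\log\log(4\tau))$ queries.*

*Proof.* For $i=0,1,\dots$, take the majority of $O(\log(i+2))$ runs with $t=2^i$, so that it errs with probability at most $1/(6(i+1)^2)$. Output $Tt$ at the first acceptance. With probability at least $2/3$ no majority errs. In that case we stop at some $t<2\tau$, and this $t$ satisfies $\tau\le Tt$. The costs grow geometrically, so the last one dominates. ∎

## 3 Algorithm for Mixing Time Estimation

**Theorem 2.** *For every integer $1\le J\le\lceil\log\log n\rceil$, there is a $600J$-gap test making $O(n^{1+2^{-J}}\,t\log^2n)$ queries. Hence there is a $1200J$-approximation using*
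$$O\big(n^{1+2^{-J}}\,\tau\,\log^2n\,\log\log(4\tau)\big)$$
*queries. For $J=\lceil\log\log n\rceil$, this is $\tilde O(n\tau)$.*

Fix $t$ and write $M=P^t$. One step of $M$ costs $t$ queries. Our test has two stages.

### 3.1 Stage 1: Sketch an Exemplar

Draw $\lceil16n\ln n\rceil$ independent samples from the row of $M^{\lceil2\log n\rceil}$ at state $1$, and let $\nu$ be their empirical distribution. Give each state the weight
$$w(z)=1+\lfloor n\nu(z)\rfloor,$$
and write $w(B)=\sum_{z\in B}w(z)$. Note that $w([n])\le2n$.

For a distribution $p$ on $[n]$, a *tagged sample* is a pair $(z,i)$, where $z\sim p$ and $i$ is uniform in $[w(z)]$. We denote its law by $\tilde p$. Tagging preserves total variation distances.

**Lemma 3.** *If $\tau\le t$, then with probability $1-o(1)$ we have $d_{\rm TV}(\nu,\pi)\le1/64$ and $\max_\omega\tilde\pi(\omega)\le2/n$.*

The proof is in Appendix A.1. All later tests share this one sketch.

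### 3.2 Stage 2: Find a Slow State

The following procedure detects that a walk is concentrated on an unknown set of small weight. It takes a distribution $\mu$, a transition matrix $Q$ and an integer $s$.

> **Overlap$(\mu,Q,s)$**
>
> 1. Let $S$ be the set formed by $s$ independent tagged samples of $\mu Q$.
> 2. Independently draw one state $y\sim\mu$.
> 3. Draw $s+1$ independent tagged samples of $Q_y$. Call the first one $\omega_0$, and let $S'$ be the set formed by the others.
> 4. Report a *hit* if $S'$ intersects $S\cup\{\omega_0\}$.

**Lemma 4.**

*(a) Suppose that $\pi Q=\pi$, that $\max_\omega\tilde\pi(\omega)\le2/n$, and that $\mu$ and all rows of $Q$ are within $\alpha$ of $\pi$. Then a hit has probability at most $2\alpha+4s^2/n$.*

*(b) Let $m\ge1$ and $\delta\in(0,1]$. Suppose that $(\mu Q)(B)\ge\delta$ for some set $B$ with $w(B)\le m$, and that $s\ge128\sqrt m/\delta$. Then a hit has probability at least $\delta/16$.*

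The error in (a) is $2\alpha$ rather than $s\alpha$, because the analysis compares only the two draws $y$ and $\omega_0$ with stationary samples. For (b), there are two cases. If $Q_y$ has heavy elements, then $\omega_0$ falls in $S'$. If it does not, then $S'$ contains many distinct elements that are likely under $\mu Q$, and $S$ finds one. The proof is in Appendix A.2.

We can now state the search. Let $C$ be a large constant, and set
$$T=600J,\qquad R=\lceil\log(32J)\rceil,\qquad m_0=2^{-3R-24}\,n,$$
$$m_j=\sqrt{m_{j-1}}\quad(1\le j<J),\qquad m_J=1.$$
For large $n$ we have $1\le m_j\le m_0$ for all $j$.

> **Find-Slow-State**
>
> In each round $j=0,\dots,J$, draw $\lceil6n/m_j\rceil$ states independently, with probabilities proportional to $w$. Check each drawn state $x$ as follows.
>
> - **If $j=0$:** for each $i\in\{6,\dots,T\}$, draw $Cn$ samples of $M^i_x$. Reject if their empirical distribution is more than $3/64$ from $\nu$.
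> - **If $j\ge1$:** for each $r\in[R]$, put $Q=M^{r+7}$ and $s=\lceil2^{r+7}\sqrt{m_{j-1}}\rceil$. Run Overlap$(Q_x,Q,s)$ independently $\lceil C2^r\ln n\rceil$ times. Reject if the fraction of hits exceeds $3\cdot2^{-r-6}$.
>
> Accept if no check rejects.

Round $j$ looks for a member of the set $B_j$, where
$$B_0=\{x: d_{\rm TV}(M^i_x,\nu)>1/16\ \text{ for some } 6\le i\le T\},$$
$$B_j=\{x: M_x^{2(r+7)}(B_{j-1})>2^{-r}\ \text{ for some } r\in[R]\}\qquad(1\le j\le J).$$
These sets are determined by the chain and the sketch.

**Lemma 5.** *For any distribution $\nu$, if $B_J=\emptyset$ then $\tau\le Tt$.*

The idea is that a walk outside $B_j$ is outside $B_{j-1}$ after a constant expected number of steps of $M$. It therefore leaves $B_0$ within $O(J)$ steps. The proof is in Appendix A.3.

### 3.3 Combining the Two Stages

*Proof of Theorem 2.* By Lemma 1, it suffices to analyze the gap test.

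The empirical distribution of $Cn$ samples has expected total variation error at most $1/(2\sqrt C)$. By McDiarmid's inequality, its error exceeds $1/64$ with probability at most $n^{-3}$. By the Chernoff bound, a check in a round $j\ge1$ distinguishes hit probability at most $2^{-r-5}$ from hit probability at least $2^{-r-4}$, with error at most $n^{-3}$. There are at most $n^2$ checks, so with probability $1-o(1)$ none of these errors occurs.

**Completeness.** Suppose that $\tau\le t$ and that the conclusion of Lemma 3 holds. In round $0$, (F1) gives $d_{\rm TV}(M^i_x,\pi)\le1/64$. Each empirical distribution is therefore within $3/64$ of $\nu$.

In a later round, Lemma 4(a) applies with $\alpha=2^{-r-7}$ and $s\le2^{r+8}\sqrt{m_0}$. The hit probability is at most
$$2^{-r-6}+2^{2r+18}\,m_0/n\le2^{-r-5}.$$
The test thus accepts with probability $1-o(1)$.

**Soundness.** Suppose that $\tau>Tt$, and fix any outcome of Stage 1. By Lemma 5, $w(B_J)\ge1=m_J$. Let $j$ be the smallest index with $w(B_j)\ge m_j$. Since $w([n])\le2n$, round $j$ draws some $x\in B_j$ with probability at least $1-e^{-3}$.

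If $j=0$, then one of the empirical distributions for $x$ is more than $1/16-1/64=3/64$ from $\nu$. If $j\ge1$, then $w(B_{j-1})<m_{j-1}$ by minimality. Take $r$ witnessing $x\in B_j$, and apply Lemma 4(b) with $B=B_{j-1}$ and $\delta=2^{-r}$. The hit probability is at least $2^{-r-4}$. In both cases the test rejects with probability at least $1-e^{-3}-o(1)$.

**Query complexity.** We count steps of $M$. Stage 1 uses $O(n\log^2n)$ steps. Since $2^R=O(J)$, round $0$ checks $O(J^3)$ states with $O(J^2n)$ steps each. A round $j\ge1$ uses
$$O\Big(\frac n{m_j}\cdot4^RR\,\sqrt{m_{j-1}}\,\log n\Big)=O\Big(J^3n\log n\cdot\frac{\sqrt{m_{j-1}}}{m_j}\Big)$$
steps. The last fraction equals $1$ for $j<J$, and is at most $n^{2^{-J}}$ for $j=J$. Every fixed power of $J$ is $O(\log n)$, so the total is $O(n^{1+2^{-J}}\log^2n)$. ∎

## 4 Mixing Time Lower Bounds

Let $U$ be the chain whose rows are all uniform. For an integer $t\ge1$, let $P^{[t]}=(1-1/t)I+P/t$ be the lazy version of $P$. The chain $U^{[t]}$ has $d(u)=(1-1/n)(1-1/t)^u$, so its mixing time lies in $[t/2,2t]$.

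**Theorem 6.** *Let $n$ be sufficiently large, and let $t\ge1$. Suppose that a possibly adaptive $c$-approximation algorithm uses $q$ queries on $U^{[t]}$. Then:*

*(a) $q>nt/1000$.*

*(b) If $1\le c\le\frac1{40}\log\log n$, then $q>n^{1+2^{-19c}}\,t$.*

Part (a) is the known linear bound, included for completeness. Part (b) shows that the ratio $\frac1{40}\log\log n$ already needs more than $2^{\sqrt{\log n}}\,nt$ queries. We state the two ingredients here and give the proofs in Appendix B.

### 4.1 Reduction to a Distinguishing Problem

Call a chain $P$, not necessarily ergodic, *slow* if two initial distributions give laws at least $0.6$ apart after $\lfloor2ct\rfloor$ steps of $P^{[t]}$.

**Lemma 7.** *Under the hypothesis of Theorem 6, some algorithm making at most $100q/t$ queries accepts $U$ with probability at least $0.65$, and accepts each slow chain with probability at most $0.35$.*

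### 4.2 Lower Bound via Hidden Layers

Kumar et al. (2025) hide deviant distributions at indices that receive few samples. We iterate this idea, making the support of one hidden group the next hidden group.

Fix integers $D\ge1$ and $\Lambda\ge2$, and set
$$\ell_0=1,\qquad\ell_{i+1}=(\Lambda\ell_i)^2,\qquad\text{so that}\quad\ell_i=\Lambda^{2^{i+1}-2}.$$
For $0\le i\le D$, let $L_i$ be a list of $\ell_i$ independent uniform states. The *level* of a state is the least $i<D$ such that it appears in $L_i$, if there is one. In the *layered chain*, a state of level $i$ moves to a uniformly chosen entry of $L_{i+1}$. A state with no level moves to a uniform state of $[n]$. Let $L$ be the set of all states that appear in a list.

**Lemma 8.**

*(a) Suppose that $\ell_D\le n/(40D)$. For every outcome of the lists and every $i\le D$, a walk started in $L_0$ is in $L$ at time $i$. A walk started from the uniform distribution is in $L$ at time $i$ with probability at most $1/10$.*

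*(b) Suppose that $K\ge9\ln n$ and $\Lambda\ge40DK$. If an algorithm makes at most $nK$ queries and accepts $U$ with probability $a$, then it accepts the random layered chain with probability at least $a-1/10$.*

Roughly, an algorithm that cannot locate $L_i$ queries it about $K\ell_i$ times. This is below the birthday threshold $\sqrt{\ell_{i+1}}$, so the answers look uniform.

## 5 Extension to Mixing Tests

The earlier algorithms are built from tests that must accept only chains that are polynomially close to stationarity at time $t$. For a promise of this kind, our arguments give the exact exponent.

**Theorem 9.** *Fix an integer $D\ge1$, and let $\gamma_D=1+1/(2^{D+1}-2)$. One can distinguish $d(t)\le n^{-2}$ from $d(Dt)>1/4$, with probability at least $2/3$, using $O(n^{\gamma_D}\,t\log n)$ queries. For $t=1$, every such test needs $\Omega(n^{\gamma_D})$ queries.*

The exponents are $3/2,\ 7/6,\ 15/14,\dots$ for $D=1,2,3,\dots$. The case $D=1$ is essentially the upper bound of Bhattacharya and Valiant (2015) together with the lower bound of Kumar et al. (2025). Thus $3/2$ is the correct exponent when both conditions refer to the same time, and it drops once a factor of two is allowed. The proof is in Appendix C.

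## 6 Conclusion and Future Work

With $\tilde O(n\tau)$ queries, the best achievable approximation ratio for the mixing time is $\Theta(\log\log n)$. Several questions remain.

- **Exact trade-off.** What is the constant in the exponent $2^{-\Theta(c)}$, and what is the cost of small ratios such as $c=2$?
- **Reversible chains.** Our algorithm applies to all ergodic chains, but the layered chain is not reversible. Does the lower bound persist under reversibility?
- **Logarithmic factors.** Do $O(n\tau)$ queries suffice for an $O(\log\log n)$-approximation?

## Appendix A: Derivation of the Upper Bound

### A.1 Proof of Lemma 3 (The Sketch)

By (F1), the sampled row is within $n^{-2}$ of $\pi$. All $O(n\log n)$ samples can therefore be coupled with independent samples of $\pi$, with failure probability $o(1)$. We analyze the latter.

We have $\mathbb E\,d_{\rm TV}(\nu,\pi)=O(1/\sqrt{\ln n})$, so the first claim follows from Markov's inequality.

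If $\pi(z)<1/n$, then $\pi(z)/w(z)<1/n$. If $\pi(z)\ge1/n$, the Chernoff bound gives $\nu(z)\ge\pi(z)/2$ except with probability $n^{-2}$, and then $w(z)\ge n\nu(z)\ge n\pi(z)/2$. A union bound over $z$ proves the second claim. ∎

### A.2 Proof of Lemma 4 (Correctness of Overlap)

Write $p_y$ for the tagged version of $Q_y$. Then $p=\mathbb E_{y\sim\mu}\,p_y$ is the tagged version of $\mu Q$.

**Part (a).** Given $y$ and $S'$, the probability that $\omega_0\in S'$ is
$$p_y(S')\le\alpha+\tilde\pi(S')\le\alpha+2s/n.$$
Next fix $S$, and let $g(y)$ be the probability that $S'$ meets $S$ given $y$. Then $0\le g(y)\le\min\{1,\,s\,p_y(S)\}$. Since $y$ is independent of $S$ and $\pi Q=\pi$,
$$\mathbb E_{y\sim\mu}\,g(y)\le\alpha+\mathbb E_{y\sim\pi}\,g(y)\le\alpha+s\,\tilde\pi(S)\le\alpha+2s^2/n.$$
Adding the two bounds proves (a).

**Part (b).** Let $W=\{\omega:p(\omega)\ge\delta/(2m)\}$. There are at most $m$ tagged elements over $B$, and their total $p$-mass is at least $\delta$. Hence $p(W)\ge\delta/2$. Put $h_y=p_y(W)$, so that $\mathbb E\,h_y\ge\delta/2$. We claim that
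$$\Pr[\text{hit}\mid y]\ge h_y/4\qquad\text{whenever } h_y>\delta/4.\tag{1}$$
Averaging (1) over $y$ gives $\Pr[\text{hit}]\ge(\delta/2-\delta/4)/4=\delta/16$, as required.

To prove (1), fix such a $y$ and let $Z=\{\omega\in W:p_y(\omega)<1/s\}$.

*Case 1: $p_y(W\setminus Z)\ge h_y/2$.* Each element of $W\setminus Z$ belongs to $S'$ with probability at least $1-1/e$. So $\omega_0\in S'$ with probability at least $(1-1/e)h_y/2\ge h_y/4$.

*Case 2: $p_y(Z)>h_y/2>\delta/8$.* Let $N=|S'\cap Z|$. Since $1-e^{-v}\ge v/2$ on $[0,1]$,
$$\mathbb EN\ge s\,p_y(Z)/2\ge s\delta/16\ge8.$$
The events $\{\omega\in S'\}$ are pairwise negatively correlated, so $\operatorname{Var}N\le\mathbb EN$. By Chebyshev's inequality, $N\ge s\delta/32$ with probability at least $1/2$. On this event $p(S')\ge s\delta^2/(64m)$, and $S$ misses $S'$ with probability at most $\exp(-s^2\delta^2/(64m))\le1/2$. A hit therefore has probability at least $1/4\ge h_y/4$. ∎

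### A.3 Proof of Lemma 5 (From Escape to Mixing)

Run the chain $M$ from an arbitrary state $x$, and divide the run into phases $j=J,J-1,\dots,1$. Phase $j$ starts at a state outside $B_j$, which holds for $j=J$ because $B_J$ is empty.

In phase $j$, inspect the walk $2(r+7)$ steps after the start of the phase, for $r=1,\dots,R$. The phase succeeds, and ends, at the first inspection that finds the walk outside $B_{j-1}$. If there is no such inspection, the phase fails at $r=R$ and no further phase begins.

Let $r^*$ be the value of $r$ at which a phase ends. By the strong Markov property and the definition of $B_j$, we have $\Pr[r^*>r]\le2^{-r}$, and the phase fails with probability at most $2^{-R}$. So $\mathbb E\,r^*\le2$, and the expected length of a phase is at most $18$.

Some phase fails with probability at most $J2^{-R}\le1/32$. The total length exceeds $576J$ with probability at most $1/32$, by Markov's inequality. Hence the first time $\sigma$ at which the walk is outside $B_0$ satisfies
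$$\Pr[\sigma\le576J]\ge15/16.$$

Condition on a value $\sigma\le576J$ and on the state $y\notin B_0$ at that time. The law at time $T$ is then $M_y^{T-\sigma}$. Since $6\le T-\sigma\le T$, this law is within $1/16$ of $\nu$. By convexity, $d_{\rm TV}(M^T_x,\nu)\le1/16+1/16=1/8$. This holds for every $x$, so (F2) gives $\tau\le Tt$. ∎

## Appendix B: Derivation of the Lower Bounds

### B.1 Proof of Lemma 7 (The Reduction)

Given an oracle for $P$, simulate the estimator on $P^{[t]}$. A query at $x$ is passed to the oracle with probability $1/t$, and is otherwise answered by $x$. Stop and reject if the estimator needs more than $q$ queries, or the simulation needs more than $100q/t$ oracle calls. Otherwise, accept if and only if the output is at most $2ct$.

By Markov's inequality, the oracle budget is exceeded with probability at most $0.01$. Since $U^{[t]}$ has mixing time at most $2t$, the chain $U$ is accepted with probability at least $2/3-0.01\ge0.65$.

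Now let $P$ be slow. Put $u=\lfloor2ct\rfloor$ and
$$P'=(1-\xi)P^{[t]}+\xi U,\qquad\xi=\frac1{100(q+u)}.$$
The chain $P'$ is ergodic, and two of its laws at time $u$ are at least $0.58$ apart. By (F1) and (F3), its mixing time is at least $u+1>2ct$. So on $P'$ the estimator outputs at most $2ct$ with probability at most $1/3$. Its first $q$ queries to $P'$ and to $P^{[t]}$ can be coupled except with probability $q\xi\le0.01$. Thus $P$ is accepted with probability at most $0.35$. ∎

### B.2 Proof of Lemma 8 (The Layered Chain)

**Part (a).** By induction, a walk started in $L_0$ is in one of $L_0,\dots,L_i$ at each time $i\le D$. A walk from a uniform start moves to fresh uniform states until it first visits $L$. It therefore visits $L$ by time $D$ with probability at most $(D+1)|L|/n\le4D\ell_D/n\le1/10$.

**Part (b).** We compare the probabilities of individual transcripts, as in Patarin (2008). Fix the algorithm's coins, and pad it to make exactly $N=\lfloor nK\rfloor$ queries. A transcript is a sequence of queries and answers $(x_k,y_k)_{k\le N}$ consistent with the algorithm. Under $U$, each transcript has probability $n^{-N}$.

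Call a transcript *regular* if no state is the answer to more than $2K$ queries. By the Chernoff bound, the transcript under $U$ is irregular with probability at most $ne^{-K/3}\le n^{-2}\le1/20$. It therefore suffices to show that each regular transcript has probability at least $\frac{19}{20}n^{-N}$ under the random layered chain.

Fix a regular transcript. In the layered chain, we view a query at level $i$ as choosing a uniform *pointer* into $L_{i+1}$ and returning that entry. Consider the following auxiliary process. It draws $L_0$ uniformly, and then does the following for $i=0,\dots,D-1$.

1. Let $I_i=\{k: x_k\text{ has level }i\}$. This set is determined by $L_0,\dots,L_i$.
2. Give each $k\in I_i$ an independent uniform pointer in $[\ell_{i+1}]$. If two pointers coincide, abort.
3. For each $k\in I_i$, write $y_k$ in the entry of $L_{i+1}$ to which $k$ points. Fill the other entries with independent uniform states.

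After an abort, the remaining lists and index sets are taken to be empty.

Consider an outcome of this process without an abort, consisting of the lists and the pointers. Now answer the fixed queries $x_1,\dots,x_N$ with the real layered chain. The same lists and pointers arise with $n^{-\sum_i|I_i|}$ times their probability in the process, because the entries written in step 3 must now occur by chance. Given that they arise, the queries with a level receive the prescribed answers. The other queries do so with probability $n^{-(N-\sum_i|I_i|)}$. Summing over outcomes gives
$$\Pr[\text{transcript}]\ge n^{-N}\Pr[\text{no abort}].\tag{2}$$

We next show by induction that, in the auxiliary process,
$$\Pr[z\in L_i]\le2\ell_i/n\qquad\text{for every state }z.\tag{3}$$
This is clear for $i=0$. A state $z$ enters $L_{i+1}$ either as a freely drawn entry, or as an answer $y_k$ with $x_k\in L_i$. By regularity, at most $2K$ indices have $y_k=z$. Hence
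$$\Pr[z\in L_{i+1}]\le\frac{\ell_{i+1}}n+2K\cdot\frac{2\ell_i}n\le\frac{2\ell_{i+1}}n.$$

By (3), $\mathbb E|I_i|\le2K\ell_i$. The probability of aborting at level $i$ is therefore at most
$$\mathbb E\min\Big\{1,\frac{|I_i|^2}{\ell_{i+1}}\Big\}\le\frac{\mathbb E|I_i|}{\sqrt{\ell_{i+1}}}\le\frac{2K}\Lambda\le\frac1{20D}.$$
Summing over the $D$ levels and applying (2) completes the proof. ∎

### B.3 Proof of Theorem 6

**Part (a).** Modify $U$ by making two distinct, uniformly chosen states absorbing. The resulting chain is slow. A run on $U$ with at most $n/10$ queries touches one of these states with probability at most $1/5$, and otherwise the runs on the two chains can be coupled exactly. Lemma 7 gives an advantage of at least $0.3$, so $100q/t>n/10$.

**Part (b).** Set
$$D=\lceil16c\rceil,\qquad K_0=n^{2^{-(D+2)}},\qquad K=100K_0,\qquad\Lambda=\lceil40DK\rceil.$$
Since $D+2\le19c\le\frac12\log\log n$, we have $K_0\ge n^{2^{-19c}}\ge2^{\sqrt{\log n}}$. For large $n$ this gives $K\ge9\ln n$ and $\Lambda\le K_0^2$. Consequently,
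$$\ell_D=\Lambda^{2^{D+1}}/\Lambda^2\le n/\Lambda^2\le n/(40D),$$
and both parts of Lemma 8 apply.

In $\lfloor2ct\rfloor$ steps, the lazy layered chain makes at most $2c\le D/8$ non-lazy moves in expectation. It makes more than $D$ with probability at most $1/8$. By Lemma 8(a), it ends in $L$ with probability at least $7/8$ when started in $L_0$, and at most $1/8+1/10$ from a uniform start. The difference is at least $0.65$, so every layered chain is slow.

Lemmas 7 and 8(b) now force $100q/t>nK$. That is, $q>nK_0t\ge n^{1+2^{-19c}}\,t$. ∎

## Appendix C: Details and Proofs for Mixing Tests

We prove Theorem 9. Constants in this appendix may depend on $D$. We use the following result.

**Lemma 10** (Diakonikolas and Kane, 2016, Lemma 2.3). *Let $p$ and $p'$ be unknown distributions on $N$ elements. Given $b\ge\min\{\|p\|_2,\|p'\|_2\}$, one can distinguish $p=p'$ from $d_{\rm TV}(p,p')>\delta$ with probability at least $2/3$, using $O(bN/\delta^2)$ samples of each.*

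**The test.** Let $M=P^t$, and let $\rho=M_1$ be its row at state $1$. Build the weights $w$ as in Section 3.1, but from $\lceil16n\ln n\rceil$ samples of $\rho$. The Chernoff argument in Appendix A.1 gives $\max_\omega\tilde\rho(\omega)\le2/n$ with probability $1-o(1)$. We condition on this event, which implies $\|\tilde\rho\|_2\le\sqrt{2/n}$. Set
$$\delta=\frac1{8D},\qquad K=n^{1/(2^{D+1}-2)},\qquad m_j=K^{2^{D+1-j}-2}.$$
Then $m_0=n$, $m_D=1$ and $\sqrt{m_{j-1}}=Km_j$.

In each round $j=1,\dots,D$, draw $\lceil6n/m_j\rceil$ states with probabilities proportional to $w$, and check each drawn state $x$.

- If $j=1$, compare the tagged versions of $M_x$ and $\rho$ using Lemma 10. Reject if most of $O(\log n)$ runs report that they are far apart.
- If $j\ge2$, run Overlap $O(\log n)$ times, with $\mu$ the point mass at $x$, $Q=M$ and $s=\lceil128\sqrt{m_{j-1}}/\delta\rceil$. Reject if the fraction of hits exceeds $\delta/32$.

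Accept if no check rejects. The numbers of repetitions are chosen so that each check errs with probability at most $n^{-3}$. Each round takes $O((n/m_j)\sqrt{m_{j-1}}\log n)=O(nK\log n)$ steps of $M$, which gives the stated query bound.

**Completeness.** If $d(t)\le n^{-2}$, then all rows of $M$ are within $2n^{-2}$ of $\rho$. The test takes $o(n^2)$ steps of $M$. Except with probability $o(1)$, its run can thus be coupled with a run in which every row equals $\rho$.

In that run, round $1$ compares equal distributions. In later rounds the choice of $\mu$ has no effect, so Lemma 4(a) applies with $\pi=\rho$ and $\alpha=0$. Since $m_{j-1}\le\sqrt n$ for $j\ge2$, the hit probability is at most $4s^2/n=o(1)$. The test accepts with probability $1-o(1)$.

**Soundness.** Define
$$B_1=\{x:d_{\rm TV}(M_x,\rho)>\delta\},\qquad B_j=\{x:M_x(B_{j-1})>\delta\}\quad(2\le j\le D).$$
Suppose that $B_D=\emptyset$. From any start, the walk then avoids $B_{D-i}$ at each time $i=0,\dots,D-1$, except with probability at most $(D-1)\delta$. Every row of $M^D$ is therefore within $D\delta=1/8$ of $\rho$, and (F2) gives $d(Dt)\le1/4$.

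So if $d(Dt)>1/4$, there is a smallest $j\ge1$ with $w(B_j)\ge m_j$. Round $j$ draws a member of $B_j$ with probability at least $1-e^{-3}$. Its check rejects with probability $1-o(1)$, by Lemma 10 if $j=1$, and by Lemma 4(b) with $B=B_{j-1}$ if $j\ge2$.

**Lower bound.** Take the layered chain with $\Lambda=\lfloor(n/(40D))^{1/(2^{D+1}-2)}\rfloor$. For large $n$, Lemma 8 applies with $\Lambda/(40D)$ in the role of $K$. The chain $U$ has $d(1)=0$. By Lemma 8(a), every layered chain has two laws at time $D$ that are at least $9/10$ apart.

Mix the layered chain with $U$ at rate $n^{-3}$. The result is ergodic, and has $d(D)>1/4$ by (F3). This changes the law of $O(n^{3/2})$ answers by $o(1)$. By Lemma 8(b), a test making at most $n\Lambda/(40D)=\Omega(n^{\gamma_D})$ queries has advantage at most $1/10+o(1)$, whereas a correct test has advantage at least $1/3$. ∎
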